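\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\ud}{\bar d}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\title{Upper density of monochromatic infinite paths\\ with three or more colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every $r\ge3$, every $r$-colouring of the edges of $K_\N$ contains a monochromatic path of upper density at least $1/(r-1)$. This confirms a conjecture of Day and Lo. The constant is optimal if and only if an affine plane of order $r-1$ exists, and it can never be raised above $1/(r-2)$. We also show that the bipartite version of the conjecture is false for $r\ge9$.
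\end{abstract}

\section{Introduction}

How much of an $r$-edge-coloured complete graph can one monochromatic path cover? For $K_n$ and $r=2$ the answer, due to Gerencs\'er and Gy\'arf\'as~\cite{GG}, is about $2n/3$ vertices. For connected subgraphs in place of paths, Gy\'arf\'as~\cite{Gy} obtained $n/(r-1)$ vertices for every $r\ge2$. His bound is asymptotically sharp when an affine plane of order $r-1$ exists, and F\"uredi~\cite{Fu81,Fu89} showed that it can be improved otherwise. In $K_\N$ we measure a set $A\subseteq\N$ by its \emph{upper density}
\[
\ud(A)=\limsup_{n\to\infty}\frac{|A\cap\{1,\dots,n\}|}{n},
\]
and a subgraph by the upper density of its vertex set. Let $\rho_r$ be the infimum, over all $r$-colourings of the edges of $K_\N$, of the supremum of $\ud(P)$ over monochromatic paths $P$.

Rado's partition theorem~\cite{R} gives $\rho_r\ge1/r$. Erd\H{o}s and Galvin~\cite{EG} showed that $2/3\le\rho_2\le8/9$. After improvements in~\cite{DM,LSW}, Corsten, DeBiasio, Lamaison and Lang~\cite{CDLL} proved that $\rho_2=(12+\sqrt8)/17$, and asked for any improvement on Rado's bound for $r\ge3$. From above, DeBiasio and McKenney~\cite{DM} showed that $\rho_r\le1/q$ for every prime power $q\le r-1$. Day and Lo~\cite{DL} conjectured that for $r\ge3$ there is always a monochromatic path of upper density at least $1/(r-1)$. They proved this for $r=3$ and showed that $\rho_4=1/3$, leaving open whether this density is always reached by a single path. For $r\ge5$ we know of no earlier improvement on $1/r$.

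We prove the conjecture for all $r\ge3$ and decide when it is sharp. Together, the next three theorems give
\[
\frac1{r-1}\le\rho_r\le\frac1{r-2},
\]
with equality on the left if and only if there is an affine plane of order $r-1$.

\begin{theorem}\label{thm:upper}
For every $r\ge3$ there is an $r$-colouring of $K_\N$ whose monochromatic paths all have upper density at most $1/(r-2)$. If an affine plane of order $r-1$ exists, then $1/(r-2)$ can be replaced by $1/(r-1)$.
\end{theorem}

The second assertion is the construction of~\cite{DM}, which we include for completeness.

\begin{theorem}\label{thm:lower}
For every $r\ge3$, every $r$-colouring of $K_\N$ has a monochromatic path of upper density at least $1/(r-1)$.
\end{theorem}

\begin{theorem}\label{thm:gap}
Let $r\ge3$ and suppose that there is no affine plane of order $r-1$. Then there is $\eps>0$ such that every $r$-colouring of $K_\N$ has a monochromatic path of upper density at least $1/(r-1)+\eps$.
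\end{theorem}

Day and Lo reduced their conjecture to a second one: every $r$-coloured complete bipartite graph on $\N$ with two infinite parts has a monochromatic path of upper density at least $1/r$. Let $K_{\N,\N}$ be the complete bipartite graph between the odd and the even numbers. Corsten, DeBiasio and McKenney~\cite{CDM} conjectured that all but finitely many vertices of an $r$-coloured $K_{\N,\N}$ can even be partitioned into at most $r$ monochromatic paths. Both conjectures fail for $r\ge9$.

\begin{theorem}\label{thm:bip}
For every $r\ge5$ there is an $r$-colouring of $K_{\N,\N}$ whose monochromatic paths all have upper density at most $1/(2r-8)$.
\end{theorem}

This is asymptotically optimal as $r\to\infty$, since for $r\geq3$ the supremum of these upper densities is always at least $1/(2r-3)$~\cite{DL}.

We do not determine $\rho_r$ when there is no affine plane of order $r-1$. The first such case is $r=7$, where we get $1/6<\rho_7\le1/5$. By the theorems above, knowing $\rho_r$ for all $r$ would include knowing the orders of all finite affine planes.

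\section{Notation}

We write $\N=\{1,2,\dots\}$ and $[x]=\{n\in\N:n\le x\}$. Intervals are intervals of integers. An \emph{$r$-colouring} gives each edge a colour from $[r]$, and $N_i(v)$ is the set of vertices joined to $v$ in colour $i$. An \emph{$i$-path} is a finite or one-way infinite path whose edges all have colour $i$; it may be a single vertex. All ultrafilters are non-principal ultrafilters on $\N$. Every infinite set belongs to one. An \emph{affine plane of order $q\ge2$} consists of $q^2$ points and a family of $q$-element sets, the lines, such that any two points lie on exactly one line. One exists whenever $q$ is a prime power.

Repeatedly deleting vertices of degree less than $\gamma n$ proves the following standard fact.

\begin{fact}\label{fact:path}
For $\gamma>0$, a graph with at most $n$ vertices and at least $\gamma n^2$ edges has a path on more than $\gamma n$ vertices.
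\end{fact}

\section{Upper bounds}\label{sec:upper}

Here we prove Theorems~\ref{thm:upper} and~\ref{thm:bip}. As in several examples in~\cite{EG,DM}, we use fast growing intervals and colour edges according to their smaller end. We spend two colours on the edges whose ends are of comparable size, in such a way that no infinite path can use these colours.

Let $a_0=0$, and for $j\ge1$ let $a_j=j!$ and $I_j=(a_{j-1},a_j]$. An edge is \emph{short} if its ends lie in the same interval $I_j$ or in consecutive ones, and \emph{long} otherwise. Give a short edge colour $r-1$ if both ends lie in $I_{2j-1}\cup I_{2j}$ for some $j$. Every other short edge joins some $I_{2j}$ to $I_{2j+1}$, and gets colour $r$. Long edges will not get these two colours, so all components in colours $r-1$ and $r$ are finite.

\begin{claim}\label{cla:long}
Let $P$ be an infinite path of long edges, and let $A\subseteq \N$ contain the smaller end of every edge of $P$. Then $\ud(P)\le\ud(A)$.
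\end{claim}

\begin{proof}
Let $n\in I_j$ with $j\ge3$. A vertex of $P$ in $[n]\sm A$ has a neighbour on $P$ in $[a_{j-2}]$. There are therefore at most $2a_{j-2}\le 2n/(j-1)$ such vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Give a long edge $uv$ with $u<v$ the colour $i\in[r-2]$ for which $u\equiv i\pmod{r-2}$. The first assertion follows from Claim~\ref{cla:long}.

For the second, let $q=r-1$ and identify the residue classes modulo $q^2$ with the points of an affine plane. Its lines fall into $r$ parallel classes. Colour an edge between two different points by the parallel class of the line through them, and colour the remaining edges arbitrarily. A monochromatic path stays within one line, which has density $1/q$.
\end{proof}

The next colouring adapts the pattern of two stars per colour from the finite constructions in~\cite{DGKRS}.

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
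Let $m=r-4$. Let $V_1,\dots,V_m$ be the odd and $W_1,\dots,W_m$ the even residue classes modulo $2m$. Colour short edges as above, and consider a long edge between $V_a$ and $W_b$. If $a\ne b$, give it colour $a$ when its smaller end is in $V_a$, and colour $b$ otherwise. If $a=b$, give it colour $r-3$ when its smaller end is in $V_a$, and colour $r-2$ otherwise.

A path of colour $a\le m$ lies in one of the disjoint sets $V_a\cup\bigcup_{b\ne a}W_b$ and $W_a\cup\bigcup_{b\ne a}V_b$. A path of colour $r-3$ or $r-2$ lies in some $V_a\cup W_a$. In each case the smaller ends of its edges lie in a single residue class modulo $2m$, and Claim~\ref{cla:long} applies.
\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section we prove Theorems~\ref{thm:lower} and~\ref{thm:gap}. The role of the monochromatic components of a finite graph is taken by the following sets.

\begin{definition}[Core, attached]
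Fix a colouring of $K_\N$. An infinite set $A\subseteq\N$ is \emph{$i$-linked} if, for all distinct $x,y\in A$ and every finite set $F$, there is an $i$-path from $x$ to $y$ with no internal vertex in $F$. A \emph{core} of colour $i$ is an inclusion-maximal $i$-linked set. Cores of different colours count as different, even if they are equal as sets.

For a core $C$ of colour $i$, put $\deg_C(v)=\infty$ if $v\in C$, and $\deg_C(v)=|N_i(v)\cap C\cap[\sqrt v]|$ otherwise. A set $X$ is \emph{attached} to $C$ if, for every $k$, only finitely many $v\in X$ have $\deg_C(v)<k$.
\end{definition}

By Zorn's lemma, every $i$-linked set lies in a core of colour $i$. A monochromatic path can cover a core, but it may miss almost all of a set that is only attached to it. So we record both membership and attachment, in the following finite structure.

\begin{definition}[System]
An \emph{$r$-system} consists of disjoint finite sets $\cC_1,\dots,\cC_r$ with union $\cC$, a finite non-empty index set $S$, and sets $g_s\subseteq e_s\subseteq\cC$ for $s\in S$, such that
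\[
|e_s\cap\cC_i|=1\quad\text{and}\quad g_s\cap e_t\ne\emptyset\qquad\text{for all } s,t\in S \text{ and } i\in[r].
\]
It is \emph{trivial} if all the sets $e_s$ are equal. A \emph{weighting} assigns positive weights $w_s$ with sum $1$ to the indices. The \emph{load} of $C\in\cC$ is then $\ell(C)=\sum_{s:\,C\in g_s}w_s$.
\end{definition}

\begin{lemma}\label{lem:structure}
For every $r$-colouring of $K_\N$ there are an $r$-system and disjoint infinite sets $X_s\subseteq\N$, $s\in S$, with cofinite union, such that the following hold.
\begin{enumerate}[(a)]
\item\label{it:size} $|\cC|\le r^{r+1}+r$, and the pairs $(g_s,e_s)$ are distinct.
\item Each $\cC_i$ consists of cores of colour $i$ and one further symbol $*_i$, called a \emph{blank}. No $g_s$ contains a blank.
\item\label{it:member} For a core $C\in\cC$, we have $X_s\subseteq C$ if $C\in g_s$, and $X_s\cap C=\emptyset$ otherwise.
\item\label{it:attach} $X_s$ is attached to every core in $e_s$.
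\item\label{it:separate} If $e_s$ and $e_t$ contain different cores of colour $i$, then some finite set meets all edges of colour $i$ between $X_s$ and $X_t$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:load}
Let $r\ge2$, and suppose that all loads in a weighted non-trivial $r$-system are at most $D$. Then $D\ge1/(r-1)$. If $D=1/(r-1)$ and $e_s\ne e_t$, then $|g_s\cap e_t|=1$ and every element of $e_s\cap e_t$ has load $D$.
\end{lemma}

When $g_s=e_s$ for all $s$, the inequality in Lemma~\ref{lem:load} is the theorem of Gy\'arf\'as~\cite{Gy} in dual form (see also~\cite{Fu81}). In general the sets $g_s$ need not intersect each other, and we use a different argument, which compares the trace and the rank of a matrix. We first deduce the two theorems. Lemmas~\ref{lem:structure} and~\ref{lem:load} are proved in Sections~\ref{sec:structure} and~\ref{sec:trace}.

\subsection{From cores to paths}

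In this section we prove Theorem~\ref{thm:lower}. The idea of threading an infinite path through a sequence of dense finite path forests goes back to Erd\H{o}s and Galvin~\cite{EG} and is central in~\cite{DM,CDLL}. Day and Lo~\cite{DL} join a bounded number of paths through earlier vertices, as we do here.

Given a colour $i$ and a set $X$, an \emph{$(i,X,n,L)$-forest} is a union of at most $L$ disjoint $i$-paths in $(\sqrt n,n]$ whose ends lie in $X$. It may be empty.

\begin{lemma}\label{lem:thread}
Let $X$ be attached to a core $C$ of colour $i$, and let $\alpha\ge0$. Suppose that for every $\eps>0$ there is $L$ such that, for infinitely many $n$, some $(i,X,n,L)$-forest $Q$ satisfies
\[
|(C\cup V(Q))\cap[n]|\ge(\alpha-\eps)n .
\]
Then there is an $i$-path of upper density at least $\alpha$. In particular, every core $C$ yields a monochromatic path of upper density at least $\ud(C)$.
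\end{lemma}

\begin{proof}
We build finite $i$-paths $P_0,P_1,\dots$, each an initial segment of the next and each ending in $C$. Let $P_0$ be a vertex of $C$. Given $P_{j-1}$, take $L$ for $\eps=1/j$. Choose $n\ge j$ and a forest $Q$ as in the hypothesis, with $n$ so large that $V(P_{j-1})\subseteq[\sqrt n]$ and
\[
\deg_C(v)\ge|V(P_{j-1})|+2L\quad\text{for all } v\in X\text{ with } v>\sqrt n .
\]
Using vertices of $C\cap[\sqrt n]$ outside $P_{j-1}$, we greedily prolong the paths of $Q$, by at most two vertices each, to disjoint $i$-paths with both ends in $C$. As $C$ is $i$-linked, we can append these to $P_{j-1}$ one after another, using connecting paths whose internal vertices are new. In the same way we then visit each vertex of $C\cap[n]$ that is still uncovered. The resulting path $P_j$ has at least $(\alpha-1/j)n$ vertices in $[n]$, so $\bigcup_jP_j$ is as required. For the last assertion, take $X$ and $Q$ empty.
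\end{proof}

The next lemma deals with trivial systems. Day and Lo~\cite{DL} obtain density $2/(r+1)$ in a similar situation from the regularity lemma. A weaker bound suffices for us, and it has a greedy proof.

\begin{lemma}\label{lem:trivial}
Let $r\ge3$ and let $C_1,\dots,C_r$ be cores of colours $1,\dots,r$ in an $r$-colouring. If $X\subseteq C_1\cup\dots\cup C_r$ is attached to each of them, then some monochromatic path has upper density at least $\frac3{2r}\ud(X)$.
\end{lemma}

\begin{proof}
Partition $X$ into classes $V_i\subseteq C_i$. Fix $\eps>0$ and put $L=\lceil3r^3/\eps\rceil$. Let $n$ be large, $Y=X\cap(\sqrt n,n]$ and $y=|Y|$. We shall find a colour $i$ and an $(i,X,n,L)$-forest $Q$ with
\begin{equation}\label{eq:forest}
|(V_i\cup V(Q))\cap Y|\ge\frac{3y}{2r}-\eps n .
\end{equation}
If $|V_i\cap Y|\ge y/2$ for some $i$, then the empty forest will do, since $r\ge3$.

Otherwise each class has at most $h=\lfloor y/2\rfloor$ vertices in $Y$. List $Y$ as $v_1,\dots,v_y$, one class after another. For $j\le h$ the vertices $v_j$ and $v_{j+h}$ lie in different classes. Grouping these pairs by their classes, we cover all but at most one vertex of $Y$ by at most $r^2$ disjoint balanced complete bipartite graphs, each running between two different classes.

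Suppose that one of these graphs has sides of size $a>\eps n/r^2$. Some colour appears on at least $a^2/r$ of its edges, so by Fact~\ref{fact:path} it has a monochromatic path of even order at least $a/(2r)-1\ge\eps n/(3r^3)$. Deleting this path leaves the graph balanced. Repeating this for as long as possible, we obtain at most $L$ disjoint monochromatic paths that cover at least $y-2\eps n-1$ vertices of $Y$. Let $Q_i$ be the union of those of colour $i$. Each path has even order and no edge inside a class, so at least half of $V(Q_i)$ lies outside $V_i$. Hence
\[
\sum_{i=1}^r|(V_i\cup V(Q_i))\cap Y|\ge y+\frac{y-2\eps n-1}{2},
\]
and \eqref{eq:forest} holds for some $i$ with $Q=Q_i$.

We have $y\ge(\ud(X)-\eps)n$ for infinitely many $n$, and one colour serves for infinitely many of these. One colour does so for arbitrarily small $\eps$. Now apply Lemma~\ref{lem:thread} to the core $C_i$ of that colour.
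\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take the system and the sets $X_s$ from Lemma~\ref{lem:structure}, and let $X=\bigcup_sX_s$.

\textbf{Case 1.} The system is non-trivial. For large $n$, give $s$ the weight $|X_s\cap[n]|/|X\cap[n]|$. By Lemma~\ref{lem:load}, some $C\in\cC$ has load at least $1/(r-1)$. Blanks have load $0$, so $C$ is a core, and $|C\cap[n]|\ge|X\cap[n]|/(r-1)$ by~\ref{it:member}. As $\cC$ is finite and $X$ is cofinite, some core has upper density at least $1/(r-1)$. We are done by Lemma~\ref{lem:thread}.

\textbf{Case 2.} All $e_s$ equal the same set $e$. Each $g_s$ is a non-empty subset of $e$, so the cores in $e$ cover $X$. If there are at most $r-1$ of them, then one has upper density at least $1/(r-1)$, and Lemma~\ref{lem:thread} applies again. If there are $r$ of them, then \ref{it:attach} and Lemma~\ref{lem:trivial} give a monochromatic path of upper density at least $3/(2r)\ge1/(r-1)$.
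\end{proof}

\subsection{From near-extremal colourings to affine planes}

In this section we prove Theorem~\ref{thm:gap}. Write $E_i(A,B)$ for the number of ordered pairs $(x,y)\in A\times B$ such that $xy$ is an edge of colour $i$. The colouring of Section~\ref{sec:upper} shows that a colour with only finite components can dominate $[n]$ for infinitely many $n$. The next lemma rules this out for all large $n$ at once.

\begin{lemma}\label{lem:dense}
Suppose that for every large $n$ there is a colour $i$ with $E_i([n],[n])\ge0.83n^2$. Then some monochromatic path has upper density at least $5/29$.
\end{lemma}

\begin{proof}
As $0.83>1/2$, the colour $i$ is the same for $n$ and $n+1$ when $n$ is large, and hence for all large $n$. Call $v\in[n]$ \emph{$n$-heavy} if $|N_i(v)\cap[n]|\ge0.59n$. At most $0.17n^2/(0.41n)<0.415n$ vertices of $[n]$ are not $n$-heavy.

Let $n_0$ be large and $n_j=n_0+\lceil5.8j\rceil$. The number of $n_{j+1}$-heavy vertices joined in colour $i$ to a given $n_j$-heavy vertex is at least
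\[
0.59n_j-0.415n_{j+1}\ge0.175n_j-2.49>j .
\]
So we can greedily choose an $i$-path $v_1v_2\dots$ in which $v_j$ is $n_j$-heavy for every $j$. It has at least $j$ vertices in $[n_j]$, so its upper density is at least $1/5.8=5/29$.
\end{proof}

Now let $q=r-1$ and suppose that there is no affine plane of order $q$. Then $q\ge6$, so $1/q<5/29$. Suppose for a contradiction that there are colourings $\chi_1,\chi_2,\dots$ and numbers $D_j<5/29$ tending to $1/q$ such that all monochromatic paths in $\chi_j$ have upper density at most $D_j$.

Apply Lemma~\ref{lem:structure} to each $\chi_j$. By~\ref{it:size}, after passing to a subsequence, all these colourings give the same system up to renaming its cores and indices. We write $X_s^j$ and $C^j$ for the sets that correspond to $s$ and $C$ in $\chi_j$. By Lemma~\ref{lem:dense}, there is an infinite set $Z_j$ of integers $n$ for which $\chi_j$ has $E_i([n],[n])<0.83n^2$ in every colour. Shrinking $Z_j$, we may assume that the limits
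\[
w_s^j=\lim_{n\in Z_j}\frac{|X^j_s\cap[n]|}{n},\qquad
p_i^j(s,t)=\lim_{n\in Z_j}\frac{E_i(X^j_s\cap[n],X^j_t\cap[n])}{n^2}
\]
exist. Passing to a further subsequence, we may assume that they converge to $w_s$ and $p_i(s,t)$ as $j\to\infty$. Delete from $S$ all indices with $w_s=0$. What remains is a weighted $r$-system, each $p_i$ is symmetric, and
\begin{equation}\label{eq:limit}
\sum_{i=1}^r p_i(s,t)=w_sw_t>0\quad(s,t\in S),\qquad\sum_{s,t\in S}p_i(s,t)\le0.83\quad(i\in[r]).
\end{equation}
For a core $C$, Lemma~\ref{lem:thread} gives $D_j\ge\ud(C^j)\ge\sum_{s:\,C\in g_s}w^j_s$. So every load is at most $1/q$. Call $C\in\cC$ \emph{tight} if $\ell(C)=1/q$. Blanks have load $0$, so tight elements are cores.

\begin{claim}\label{cla:tight}
If $p_i(s,t)>0$ and $e_s$ contains a tight core $C$ of colour $i$, then $C\in g_s\cap g_t$.
\end{claim}

\begin{proof}
Suppose not, and let $\gamma=p_i(s,t)/3$. Fix a large $j$. For large $n\in Z_j$, at least $\gamma n^2$ edges of colour $i$ join $X^j_s$ to $X^j_t$ inside $(\sqrt n,n]$. By Fact~\ref{fact:path}, they contain a path on more than $\gamma n$ vertices. Removing at most two vertices, we may assume that both its ends lie in $X^j_s$. Each of $X^j_s$ and $X^j_t$ contains at least $\gamma n/2-2$ of its vertices, and by~\ref{it:member} one of these two sets is disjoint from $C^j$. Since $X^j_s$ is attached to $C^j$, Lemma~\ref{lem:thread} with $L=1$ gives
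\[
D_j\ge\sum_{u:\,C\in g_u}w^j_u+\frac\gamma2 .
\]
Letting $j\to\infty$, we get $1/q\ge1/q+\gamma/2$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We reach a contradiction in each of three cases.

\textbf{Case 1.} Some $e_s$ contains a blank. Say $e_s=\{C_1,\dots,C_q,*_r\}$ with $C_i\in\cC_i$. Every $g_t$ contains one of $C_1,\dots,C_q$, so $1\le\sum_{i\le q}\ell(C_i)\le1$. Hence all $C_i$ are tight, and every $g_t$ contains exactly one of them. As $g_s\subseteq e_s$, we may assume that $g_s=\{C_1\}$. Then $C_1\in e_u$ for every $u\in S$.

We claim that deleting the elements of $\cC_r$ from all sets leaves a $q$-system. If not, then $g_t\cap e_u=\{C\}$ for some $t,u\in S$ and $C\in\cC_r$. In particular $C_1\notin g_t$. Also $e_t\ne e_u$, because $g_t\subseteq e_t$ contains one of $C_1,\dots,C_q$. As $C\in e_t\cap e_u$, Lemma~\ref{lem:load} shows that $C$ is tight. Choose $i$ with $p_i(s,t)>0$. Apply Claim~\ref{cla:tight} to $(s,t)$ and $C_i$ if $i\le q$, and to $(t,s)$ and $C$ if $i=r$. Either way $g_s\cap g_t\ne\emptyset$, contrary to $C_1\notin g_t$.

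All loads in this $q$-system are at most $1/q<1/(q-1)$, so it is trivial by Lemma~\ref{lem:load}. Thus every $e_t$ contains $C_1,\dots,C_q$. Suppose that $g_t$ and $g_u$ contain different members of this list. Then Claim~\ref{cla:tight} gives $p_i(t,u)=0$ for all $i\le q$, and so $p_r(t,u)=w_tw_u$. It follows that
\[
\sum_{t,u\in S}p_r(t,u)\ge1-\sum_{i=1}^q\ell(C_i)^2=1-\frac1q\ge\frac56>0.83,
\]
contradicting~\eqref{eq:limit}.

\textbf{Case 2.} No $e_s$ contains a blank, and the system is trivial. Lemma~\ref{lem:trivial}, applied to $\bigcup_{s\in S}X^j_s$, gives $D_j\ge\frac3{2r}\sum_{s\in S}w^j_s$. In the limit, $1/(r-1)\ge3/(2r)$, which is false for $r\ge4$.

\textbf{Case 3.} No $e_s$ contains a blank, and the system is non-trivial. We construct an affine plane of order $q$. Its \emph{points} are the distinct sets among the $e_s$. A point $e$ has weight $w(e)=\sum_{s:\,e_s=e}w_s>0$.

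Suppose that $e_s\ne e_t$, and choose $i$ with $p_i(s,t)>0$. By~\ref{it:separate}, the sets $e_s$ and $e_t$ contain the same core $C$ of colour $i$. It is tight by Lemma~\ref{lem:load}, so $C\in g_s\cap g_t$ by Claim~\ref{cla:tight}. Using Lemma~\ref{lem:load} once more, we get
\begin{equation}\label{eq:line}
g_s\cap e_t=\{C\}=g_t\cap e_s .
\end{equation}
The left side depends on $t$ only through $e_t$, and the right side depends on $s$ only through $e_s$. So $C=C(e_s,e_t)$ depends only on the two points, and $C\in g_u$ whenever $e_u$ is one of them.

For each core $C$ that arises in this way, define the \emph{line} $\Lambda_C=\{e_u:C\in g_u\}$. It has at least two points. By~\eqref{eq:line}, distinct points $e,f$ both lie on $\Lambda_C$ if and only if $C=C(e,f)$. Thus any two points lie on exactly one line. It also follows that $C\in g_u$ for every $u$ with $e_u\in\Lambda_C$, so the points of $\Lambda_C$ have total weight $\ell(C)=1/q$.

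Fix a point $e$ and let $k$ be the number of lines through it. Their cores belong to $e$, so $1\le k\le q+1$. These lines partition the other points, whence $1=w(e)+k(1/q-w(e))$, that is,
\[
(k-1)\,w(e)=\frac{k-q}{q}.
\]
This is impossible for $k=1$. For $k\ge2$ the left side is positive, which forces $k=q+1$ and $w(e)=1/q^2$. So there are $q^2$ points, and every line has $q$ of them. This is an affine plane of order $q$, a contradiction.
\end{proof}

\subsection{From colourings to systems}\label{sec:structure}

In this section we prove Lemma~\ref{lem:structure}. Fix an $r$-colouring of $K_\N$. There may be infinitely many cores, and our task is to select boundedly many. We first check that cores of the same colour are well separated.

\begin{claim}\label{cla:separate}
Let $C\ne C'$ be cores of colour $i$, and let $X$ and $X'$ be attached to $C$ and $C'$, respectively. Then $X\cap X'$ is finite, and some finite set meets all edges of colour $i$ between $X$ and $X'$. In particular, $C\cap C'$ is finite.
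\end{claim}

\begin{proof}
We first show that some finite set $F$ meets every $i$-path from $C$ to $C'$, including those with one vertex. Suppose not, and consider distinct $x\in C$ and $y\in C'$ and a finite set $F'$. Take an $i$-path from some $a\in C$ to some $b\in C'$ that avoids $F'\cup\{x,y\}$. Join $x$ to $a$, and $b$ to $y$, by $i$-paths with no internal vertex in $F'$. The resulting walk contains an $i$-path from $x$ to $y$ with no internal vertex in $F'$. So $C\cup C'$ is $i$-linked, contrary to maximality.

All but finitely many vertices of $X$ lie outside $F$ and either belong to $C$ or have a neighbour of colour $i$ in $C\sm F$. The same holds for $X'$ and $C'$. If two such vertices, one from $X$ and one from $X'$, were equal or joined in colour $i$, we would get an $i$-path from $C$ to $C'$ avoiding $F$. For the last assertion, note that every core is attached to itself.
\end{proof}

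A \emph{cover} is a set of at most $r$ cores whose union is cofinite. It is \emph{minimal} if no proper subset is a cover.

\begin{claim}\label{cla:covers}
There are at most $r^r$ minimal covers.
\end{claim}

\begin{proof}
We show by downward induction on $j\le r$ that a set $\cF$ of $j$ cores is contained in at most $r^{r-j}$ minimal covers. This is clear if $j=r$ or if $\cF$ is a cover. Otherwise, take an ultrafilter $\cU$ containing the infinite set $\N\sm\bigcup\cF$. Every cover has a member in $\cU$, and this member is not in $\cF$. By Claim~\ref{cla:separate}, $\cU$ contains at most one core of each colour. So every minimal cover containing $\cF$ contains one of at most $r$ sets $\cF\cup\{C\}$ of size $j+1$, which completes the induction.
\end{proof}

The next claim uses the familiar vertex colouring defined by an ultrafilter, as in~\cite{ESSS,DM,DL}.

\begin{claim}\label{cla:attach}
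For every $k$, all but finitely many vertices $v$ have a minimal cover $\cM$ such that $\deg_C(v)\ge k$ for all $C\in\cM$.
\end{claim}

\begin{proof}
Suppose that the set $Y$ of exceptions is infinite, and take an ultrafilter $\cU$ containing $Y$. The sets $A_i=\{u:N_i(u)\in\cU\}$, $i\in[r]$, partition $\N$. Any two vertices of $A_i$ have infinitely many common neighbours in colour $i$. So each infinite $A_i$ is $i$-linked and lies in a core $C_i$ of colour $i$. These cores form a cover, which contains a minimal cover $\cM$.

Choose $k$ vertices from each infinite $A_i$. The set of $v\in Y$ that are joined in colour $i$ to the chosen vertices of $A_i$, for all these $i$, belongs to $\cU$ and is therefore infinite. A sufficiently large such $v$ has $\deg_C(v)\ge k$ for all $C\in\cM$, contrary to $v\in Y$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
Let $\cB$ be the set of cores that belong to a minimal cover. By Claim~\ref{cla:covers}, $|\cB|\le r^{r+1}$. For each vertex $v$, choose a minimal cover $\cM(v)$ that maximises $\min_{C\in\cM(v)}\deg_C(v)$. By Claim~\ref{cla:attach}, minimal covers exist and this minimum tends to infinity with $v$. Put
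\[
g(v)=\{C\in\cB:v\in C\},\qquad h(v)=g(v)\cup\cM(v).
\]
Partition $\N$ into finitely many classes according to the pair $(g(v),h(v))$. Let $X_s$, $s\in S$, be the infinite classes, and let $(g_s,h_s)$ be the pair of $X_s$. Their union is cofinite, and \ref{it:member} holds.

The set $X_s$ is attached to every $C\in h_s$, because either $X_s\subseteq C$ or $C\in\cM(v)$ for all $v\in X_s$. Since $X_s$ is infinite, Claim~\ref{cla:separate} shows that $h_s$ has at most one core of each colour. Obtain $e_s$ from $h_s$ by adding the blank $*_i$ for each missing colour $i$, and let $\cC_i$ consist of $*_i$ and the cores of colour $i$ in $\cB$.

Let $s,t\in S$. As $h_t$ contains a cover and $X_s$ is infinite, some core in $h_t$ meets $X_s$. This core lies in $g_s\cap e_t$. So we have an $r$-system. Properties \ref{it:size}--\ref{it:attach} hold by construction, and \ref{it:separate} follows from Claim~\ref{cla:separate}.
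\end{proof}

\subsection{Trace and rank}\label{sec:trace}

It remains to prove Lemma~\ref{lem:load}. We define a non-negative matrix that records two kinds of waste: intersections $g_s\cap e_t$ of size greater than one, and loads smaller than $D$. Its row sums and trace can be computed exactly, and its rank is small.

\begin{proof}[Proof of Lemma~\ref{lem:load}]
Discard the elements of $\cC$ that lie in no $e_s$, and let $m=|\cC|$. Since the system is non-trivial, $m>r$. Let $\cE=\{e_s:s\in S\}$, and for each $C\in\cC$ fix some $f_C\in\cE$ containing $C$. Define a square matrix $M$, indexed by $\cE$, by
\begin{equation}\label{eq:matrix}
M(e,f)=\sum_{s:\,e_s=f}w_s\bigl(|g_s\cap e|-1\bigr)+\sum_{C\in e:\,f_C=f}\bigl(D-\ell(C)\bigr).
\end{equation}
Every term in these sums is non-negative.

Since $\sum_sw_s|g_s\cap e|=\sum_{C\in e}\ell(C)$ and $|e|=r$, every row of $M$ has sum $rD-1$. Hence every complex eigenvalue of $M$ has modulus at most $rD-1$. Since $g_s\subseteq e_s$ and $C\in f_C$, the trace is
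\[
\operatorname{tr}M=\sum_{s\in S}w_s\bigl(|g_s|-1\bigr)+\sum_{C\in\cC}\bigl(D-\ell(C)\bigr)=mD-1 .
\]

To bound the rank, define $x_C\in\mathbb{R}^{\cE}$ by $x_C(e)=1$ if $C\in e$ and $x_C(e)=0$ otherwise. Let $U$ be the span of these vectors. For each $i$, the sum $\sum_{C\in\cC_i}x_C$ is the all-ones vector $\mathbf1$. So $U$ is spanned by $\mathbf 1$ together with all but one of the $x_C$ from each $\cC_i$, and $\dim U\le m-r+1$. The column of $M$ indexed by $f$ is
\[
\sum_{s:\,e_s=f}w_s\Bigl(\sum_{C\in g_s}x_C-\mathbf1\Bigr)+\sum_{C:\,f_C=f}\bigl(D-\ell(C)\bigr)x_C ,
\]
which lies in $U$. Therefore $M$ has at most $m-r+1$ non-zero eigenvalues, counted with algebraic multiplicity, and
\[
mD-1=\operatorname{tr}M\le(m-r+1)(rD-1).
\]
Subtracting $rD-1$ gives $(m-r)D\le(m-r)(rD-1)$. As $m>r$, we conclude that $D\ge1/(r-1)$.

Suppose now that $D=1/(r-1)$, so that $rD-1=D$. Then $T=M/D$ is a stochastic matrix with trace $m-r+1$ and at most $m-r+1$ non-zero eigenvalues, all of modulus at most $1$. So $1$ is an eigenvalue of algebraic multiplicity $m-r+1$. The powers of $T$ are bounded, so the geometric multiplicity is the same. The eigenspace lies in the column space of $T$, hence in $U$, and by dimension it equals $U$.

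Thus $Tx_C=x_C$ for all $C$. For $C\in e$ this says that $\sum_{f\ni C}T(e,f)=1$. Consequently $T(e,f)>0$ implies $e\subseteq f$, that is, $e=f$. So $M$ is diagonal, and all terms of~\eqref{eq:matrix} vanish when $e\ne f$.

Let $e_s\ne e_t$. From $M(e_t,e_s)=0$ we get $|g_s\cap e_t|=1$. If $C\in e_s\cap e_t$, then some $e\in\{e_s,e_t\}$ differs from $f_C$, and $M(e,f_C)=0$ gives $\ell(C)=D$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CDLL} J.~Corsten, L.~DeBiasio, A.~Lamaison and R.~Lang, \emph{Upper density of monochromatic infinite paths}, Adv. Comb. (2019), Paper No.~4.

\bibitem{CDM} J.~Corsten, L.~DeBiasio and P.~McKenney, \emph{Density of monochromatic infinite subgraphs II}, arXiv:2007.14277.

\bibitem{DL} A.~N.~Day and A.~Lo, \emph{Upper density of monochromatic paths in edge-coloured infinite complete graphs and bipartite graphs}, European J. Combin. \textbf{110} (2023), 103625.

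\bibitem{DGKRS} L.~DeBiasio, A.~Gy\'arf\'as, R.~A.~Krueger, M.~Ruszink\'o and G.~N.~S\'ark\"ozy, \emph{Monochromatic balanced components, matchings, and paths in multicolored complete bipartite graphs}, arXiv:1804.04195.

\bibitem{DM} L.~DeBiasio and P.~McKenney, \emph{Density of monochromatic infinite subgraphs}, Combinatorica \textbf{39} (2019), 847--878.

\bibitem{ESSS} M.~Elekes, D.~T.~Soukup, L.~Soukup and Z.~Szentmikl\'ossy, \emph{Decompositions of edge-colored infinite complete graphs into monochromatic paths}, Discrete Math. \textbf{340} (2017), 2053--2069.

\bibitem{EG} P.~Erd\H{o}s and F.~Galvin, \emph{Monochromatic infinite paths}, Discrete Math. \textbf{113} (1993), 59--70.

\bibitem{Fu81} Z.~F\"uredi, \emph{Maximum degree and fractional matchings in uniform hypergraphs}, Combinatorica \textbf{1} (1981), 155--162.

\bibitem{Fu89} Z.~F\"uredi, \emph{Covering the complete graph by partitions}, Discrete Math. \textbf{75} (1989), 217--226.

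\bibitem{GG} L.~Gerencs\'er and A.~Gy\'arf\'as, \emph{On Ramsey-type problems}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{10} (1967), 167--170.

\bibitem{Gy} A.~Gy\'arf\'as, \emph{Partition coverings and blocking sets in hypergraphs} (in Hungarian), Commun. Comput. Autom. Inst. Hungar. Acad. Sci. \textbf{71} (1977).

\bibitem{LSW} A.~Lo, N.~Sanhueza-Matamala and G.~Wang, \emph{Density of monochromatic infinite paths}, Electron. J. Combin. \textbf{25} (2018), P4.29.

\bibitem{R} R.~Rado, \emph{Monochromatic paths in graphs}, Ann. Discrete Math. \textbf{3} (1978), 191--194.

\end{thebibliography}

\end{document}
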